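# Interference Assisted Secrecy from a Single Random Coding Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** An independent interferer can help a transmitter hide a message from an eavesdropper. Tang, Liu, Spasojević and Poor established an achievable secrecy rate for this model, the wire-tap channel with a helping interferer (WT-HI). This paper gives a short, self-contained proof of their theorem. The proof rests on one single-user lemma: drawing a channel input from a random codebook of rate $R$ caps its information rate at $R$. The lemma follows from Markov's inequality. With the chain rule, it yields both reliability and secrecy for all interferer rates at once. The argument covers discrete memoryless and Gaussian channels.

## I. Introduction

A radio signal reaches unintended listeners, and it reaches them mixed with whatever else is on the air. The second effect can be used against the first. A node that knows nothing about a message can still protect it, by sending a signal that harms the eavesdropper more than the intended receiver.

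The theory of secrecy over noisy channels begins with Wyner [1] and Csiszár and Körner [2]. Helpers appear in the cooperative jamming scheme of Tekin and Yener [3], where the helper sends noise, and in the noise forwarding scheme of Lai and El Gamal [4], where it sends a codeword that the receiver decodes. Tang, Liu, Spasojević and Poor [5] included both schemes by allowing the helper's codebook to have any rate. Their main result, [5, Theorem 1], is the subject of this paper.

The proof in [5] relies on single-user and multiple-access channel (MAC) decoding for reliability. For secrecy, it distinguishes two ranges of the helper's rate, adds auxiliary bins to the codebooks, and applies Fano's inequality to a decoder built for the eavesdropper. Marina, Yagi and Poor [6] recover the same rate as the union of two separately analyzed schemes.

Tools developed for related models offer the shortest existing routes that we know. They are list-size bounds on equivocation [7], [8], MAC resolvability [9]–[11], including the one-shot form of Hayashi and Chen [12], and output statistics of random binning [13]. Each route needs two different multi-user estimates, one for secrecy and one for reliability, with a term for every nonempty subset of the users. In their standard forms these estimates also restrict the helper's rate, so the remaining rates need another argument or a reduction.

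The contribution of this paper is a proof that needs only one estimate, for a single codebook. Lemma 1 says that an input with information rate $c$, when drawn from a known random codebook of rate $R$, has information rate $\min\{R,c\}$. The lemma holds for channels with arbitrary memory, and its conclusion has the same form as its hypothesis. It can therefore be applied first to the helper's codebook and then to the transmitter's. One computation serves both receivers and all rates. No typical sets, auxiliary bins, MAC coding theorem or resolvability theorem are used, and pairs of codewords are never enumerated. The probabilistic tools are Markov's inequality and the weak law of large numbers.

Several ingredients are known. For memoryless channels, the saturation of the information carried by a random code appears in Merhav [14], who applies it to wire-tap and multiple-access models, and in Wu and Xie [15]. Bandemer, El Gamal and Kim [16] use it for interference networks, and the function $\phi_t$ below is the boundary of their "min form" region. Of the two Markov bounds in Lemma 1, the first is in the spirit of Lomnitz and Feder's proof of the channel coding theorem [17]. The second is the usual change of measure of the information-spectrum method [18], which has been applied to wire-tap channels in [19], [20] and to interference channels in [21]. Subtracting the information about the dummy index to find the leakage goes back to [1]. What we believe to be new is the proof obtained by joining the two Markov bounds into a two-sided estimate and iterating it.

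Section II sets up the model. Section III states the theorem and the lemma, and Section IV treats Gaussian channels. Section V concludes. The complete proof of the theorem is in Appendices A and B.

## II. System Model

The channel $p(y_1,y_2|x_1,x_2)$ is memoryless, with finite alphabets. The transmitter controls $X_1$ and the helper controls $X_2$. The intended receiver observes $Y_1$ and the eavesdropper observes $Y_2$. Boldface denotes sequences of length $n$, and logarithms have base 2.

The message $W$ is uniform on $\{1,\dots,M\}$, and a stochastic encoder maps it to $\mathbf X_1$. The helper draws $\mathbf X_2$ independently of $(W,\mathbf X_1)$. The receiver computes an estimate $\hat W$ from $\mathbf Y_1$. The code is known to all parties.

A secrecy rate $R$ is *achievable* if, for every $\epsilon>0$ and all large $n$, some code satisfies
$$
M\ge 2^{nR},\qquad \Pr\{\hat W\ne W\}\le\epsilon,\qquad \tfrac1nH(W|\mathbf Y_2)\ge R-\epsilon. \tag{1}
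$$
As usual, a limit of achievable rates also counts as achievable. Remark 2 shows that this convention matters only in a degenerate case.

## III. Discrete Memoryless Channels: Achievable Secrecy Rate

### A. The Coding Scheme

Fix an input distribution $p(x_1)p(x_2)$ and nonnegative rates $R_{1,s}$, $R_{1,d}$ and $R_2$. Put $R_1=R_{1,s}+R_{1,d}$. As in [5], the codebooks are
$$
\begin{aligned}
\mathcal C_1&=\big(\mathbf X_1(w,d):\ 1\le w\le M=\lceil 2^{nR_{1,s}}\rceil,\ \ 1\le d\le L=\lceil 2^{nR_{1,d}}\rceil\big),\\
\mathcal C_2&=\big(\mathbf X_2(k):\ 1\le k\le \lceil 2^{nR_2}\rceil\big).
\end{aligned}
$$
All letters are drawn independently, those of $\mathcal C_t$ from $p(x_t)$. The transmitter and the helper choose private uniform indices $D$ and $K$. They send $\mathbf X_1=\mathbf X_1(W,D)$ and $\mathbf X_2=\mathbf X_2(K)$.

The receiver uses maximum likelihood. It finds a pair $(w,d)$ maximizing $\sum_k p(\mathbf Y_1|\mathbf X_1(w,d),\mathbf X_2(k))$ and outputs $w$.

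### B. Achievable Rate

Define four sets of nonnegative pairs $(R_1,R_2)$:
$$
\begin{aligned}
\mathcal R_1^{[\rm MAC]}&=\{R_1\le I(X_1;Y_1|X_2),\ R_2\le I(X_2;Y_1|X_1),\ R_1+R_2\le I(X_1,X_2;Y_1)\},\\
\mathcal R_1^{[\rm S]}&=\{R_1\le I(X_1;Y_1),\ R_2> I(X_2;Y_1|X_1)\},\\
\mathcal R_2^{[\rm MAC]}&=\{R_1< I(X_1;Y_2|X_2),\ R_2< I(X_2;Y_2|X_1),\ R_1+R_2< I(X_1,X_2;Y_2)\},\\
\mathcal R_2^{[\rm S]}&=\{R_1< I(X_1;Y_2),\ R_2\ge I(X_2;Y_2|X_1)\}.
\end{aligned}
$$

**Theorem 1** (Tang, Liu, Spasojević and Poor [5]). *Let $R_s$ be the maximum of $R_{1,s}=R_1-R_{1,d}$ over all input distributions $p(x_1)p(x_2)$ and all nonnegative rates such that*
$$
(R_1,R_2)\in\mathcal R_1^{[\rm MAC]}\cup\mathcal R_1^{[\rm S]}
\quad\text{and}\quad
(R_{1,d},R_2)\notin\mathcal R_2^{[\rm MAC]}\cup\mathcal R_2^{[\rm S]}. \tag{2}
$$
*Then $R_s$ is an achievable secrecy rate for the WT-HI.*

*Remark 1.* The displayed definition of $\mathcal R_2^{[\rm S]}$ in [5] has a strict inequality on $R_2$, but the proof there assigns the case of equality to this set. We follow the proof. Equality must be included: otherwise, for $Y_1=Y_2=X_1$, the choice $R_{1,d}=R_2=0$ would give a positive secrecy rate.

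*Proof.* See Appendix B. The idea is to regard $\mathcal C_2$ as part of the channel. The transmitter then faces an ordinary wire-tap channel with memory, whose information rate to output $t=1,2$ turns out to be
$$
\phi_t=I(X_1;Y_t|X_2)+\min\{R_2,I(X_2;Y_t)\}-\min\{R_2,I(X_2;Y_t|X_1)\}. \tag{3}
$$
The conditions (2) say exactly that $R_1\le\phi_1$ and $R_{1,d}\ge\phi_2$. ∎

### C. The Information Rate of a Random Codebook

For random variables $A,Y,S$ depending on $n$, the information density is
$$
\imath(A;Y|S)=\log\frac{p(Y|A,S)}{p(Y|S)}.
$$
We write $\mathsf I(A;Y|S)=c$, and call the constant $c$ the *information rate*, if $\frac1n\imath(A;Y|S)\to c$ in probability. The ratios telescope, so the chain rule
$$
\imath(A,A';Y|S)=\imath(A;Y|S)+\imath(A';Y|A,S)
$$
holds pointwise. Since limits in probability add, any linear identity between densities passes to the rates.

**Lemma 1.** *For each $n$, let $\mathcal C=(U(1),\dots,U(N))$ have i.i.d. entries, let $J$ be uniform on $\{1,\dots,N\}$, and let $\mathcal C$, $J$ and $S$ be mutually independent. Given these, let $Y$ be drawn from a channel $q(y|U(J),S)$. Suppose that $\frac1n\log N\to R$ and $\mathsf I(U(J);Y|S)=c$. Then*
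$$
\mathsf I(J;Y|S,\mathcal C)=\min\{R,c\}.
$$
*If $R<c$, then with probability tending to one, $J$ is the unique maximizer of $q(Y|U(j),S)$ over $j$.*

*Proof.* See Appendix A. ∎

### D. Some Special Cases and a Corollary

The rates singled out in [5] correspond to three choices of $R_2$ in $\phi_1-\phi_2$.

1. $R_2=0$ gives $I(X_1;Y_1|X_2)-I(X_1;Y_2|X_2)$.
2. Large $R_2$ gives $I(X_1;Y_1)-I(X_1;Y_2)$.
3. $R_2=I(X_2;Y_2|X_1)$ gives at least the smaller of $I(X_1,X_2;Y_1)-I(X_1,X_2;Y_2)$ and $I(X_1;Y_1|X_2)-I(X_1;Y_2)$.

The version with channel prefixing follows by applying Theorem 1 to the prefixed channel.

Resolvability proofs give strong secrecy, which is more than (1) requires. A short addition gives it here too.

**Corollary 1.** *Every rate $0\le R<R_s$ is achievable with $I(W;\mathbf Y_2)\to0$.*

*Proof.* See Appendix C. ∎

## IV. Gaussian Channels

Let
$$
Y_1=X_1+\sqrt b\,X_2+Z_1,\qquad Y_2=\sqrt a\,X_1+X_2+Z_2,
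$$
where $Z_1$ and $Z_2$ are standard Gaussian noises. The inputs must satisfy $\frac1nE\|\mathbf X_t\|^2\le\bar P_t$, where $\bar P_t>0$. Write $\gamma(x)=\frac12\log(1+x)$.

**Corollary 2** ([5, Theorem 3]). *For $0\le P_t\le\bar P_t$, the rate $\gamma(P_1)-\gamma(aP_1)$ and the rate*
$$
\begin{cases}
\gamma(P_1)-\gamma\big(\frac{aP_1}{1+P_2}\big), & b\ge1+P_1,\\[2pt]
\gamma(P_1+bP_2)-\gamma(aP_1+P_2), & 1\le b<1+P_1,\\[2pt]
\gamma\big(\frac{P_1}{1+bP_2}\big)-\gamma\big(\frac{aP_1}{1+P_2}\big), & b<1,
\end{cases}
$$
*are achievable whenever they are nonnegative.*

*Proof.* By continuity, assume $0<P_t<\bar P_t$, and take $X_t\sim\mathcal N(0,P_t)$. The single-letter information densities are integrable, so Appendices A and B apply with probability densities in place of probabilities.

The average squared entry of $\mathcal C_t$ tends to $P_t$ in probability. Add to the quantity (11) the indicator that a codebook violates its power constraint. The mean of the sum still tends to zero, so the selected codebooks meet the constraints for large $n$.

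The two rates are the values of $\phi_1-\phi_2$ at $R_2=0$ and at $R_2=\gamma(P_2)$. Indeed, for the latter choice, (3) gives $\phi_2=\gamma\big(\frac{aP_1}{1+P_2}\big)$ and
$$
\phi_1=\gamma(P_1)+\gamma\Big(P_2\min\Big\{1,\frac b{1+P_1}\Big\}\Big)-\gamma\big(P_2\min\{1,b\}\big).\qquad∎
$$

## V. Conclusions

The achievable secrecy rate of the WT-HI follows from one fact about a single random codebook. Applied to the helper's codebook, this fact produces the boundary of the joint and separate decoding regions. Applied to the transmitter's codebook and to one of its bins, it gives reliability and secrecy. The upper bounds and the power policy in [5] are separate results and have not been revisited.

## Appendix A: Proof of Lemma 1

Let $q(y|s)=E\,q(y|U(1),s)$, which is the law of $Y$ given $S=s$. Put
$$
\lambda_j=\frac{q(Y|U(j),S)}{q(Y|S)},\qquad \Lambda=\sum_{j=1}^N\lambda_j .
$$
Almost surely, $q(Y|S)>0$ and $\lambda_J>0$. Given $(S,\mathcal C)$, the output has law $\bar q(y)=\frac1N\sum_jq(y|U(j),S)$. Hence
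$$
\imath(U(J);Y|S)=\log\lambda_J,\qquad \imath(J;Y|S,\mathcal C)=\log\frac{N\lambda_J}{\Lambda}. \tag{4}
$$

Given $J$, each unsent word is independent of $(U(J),S,Y)$, so its ratio $\lambda_j$ has conditional mean one. Also, $N/\Lambda=q(Y|S)/\bar q(Y)$. Therefore
$$
E[\Lambda-\lambda_J\mid J,U(J),S,Y]=N-1,\qquad
E\Big[\frac N\Lambda\,\Big|\,S,\mathcal C\Big]=\sum_{y:\,\bar q(y)>0}q(y|S)\le1. \tag{5}
$$
Apply Markov's inequality to both quantities, and note that $\Lambda\ge\lambda_J$. With probability at least $1-2/n^2$,
$$
\max\{\lambda_J,\,N/n^2\}\le\Lambda\le\lambda_J+n^2N. \tag{6}
$$
Thus $\frac1n\log\Lambda\to\max\{c,R\}$ in probability. By (4),
$$
\mathsf I(J;Y|S,\mathcal C)=R+c-\max\{c,R\}=\min\{R,c\}.
$$
If $R<c$, then $\lambda_J>n^2N\ge\Lambda-\lambda_J$ with probability tending to one. On this event $\lambda_J$ exceeds every other $\lambda_j$. ∎

## Appendix B: Proof of Theorem 1

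We analyze the scheme of Section III-A for any rates with $R_1<\phi_1$, and choose the rates in the last step. Probabilities include the random codebooks until these are fixed in Step 4.

### 1) The Helper's Codebook

The letters of $(\mathbf X_1,\mathbf X_2,\mathbf Y_t)$ are i.i.d. By the law of large numbers, the information rates among these sequences are the single-letter mutual informations. Moreover, $\mathbf X_1$, $K$ and $\mathcal C_2$ are mutually independent. Apply Lemma 1 to $\mathcal C_2$, first with constant $S$ and then with $S=\mathbf X_1$:
$$
\begin{aligned}
\mathsf I(K;\mathbf Y_t|\mathcal C_2)&=\min\{R_2,I(X_2;Y_t)\},\\
\mathsf I(K;\mathbf Y_t|\mathbf X_1,\mathcal C_2)&=\min\{R_2,I(X_2;Y_t|X_1)\}.
\end{aligned}
$$
Expanding $\imath(\mathbf X_1,K;\mathbf Y_t|\mathcal C_2)$ in both orders gives
$$
\imath(\mathbf X_1;\mathbf Y_t|\mathcal C_2)=\imath(\mathbf X_1;\mathbf Y_t|K,\mathcal C_2)+\imath(K;\mathbf Y_t|\mathcal C_2)-\imath(K;\mathbf Y_t|\mathbf X_1,\mathcal C_2). \tag{7}
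$$
The first term on the right equals $\imath(\mathbf X_1;\mathbf Y_t|\mathbf X_2)$, because $(\mathbf X_1,\mathbf Y_t)$ depends on $(K,\mathcal C_2)$ only through $\mathbf X_2$. Comparing with (3), we obtain
$$
\mathsf I(\mathbf X_1;\mathbf Y_t|\mathcal C_2)=\phi_t,\qquad t=1,2. \tag{8}
$$

### 2) Error Analysis

Apply Lemma 1 to $\mathcal C_1$ with $J=(W,D)$, $S=\mathcal C_2$ and $Y=\mathbf Y_1$. The channel $q$ is the average of $p(\mathbf y_1|\mathbf x_1,\mathbf X_2(k))$ over $k$, and $c=\phi_1$ by (8). Since $R_1<\phi_1$, we get $\Pr\{\hat W\ne W\}\to0$.

### 3) Equivocation Computation

The same application with $Y=\mathbf Y_2$ gives
$$
\mathsf I(W,D;\mathbf Y_2|\mathcal C_1,\mathcal C_2)=\min\{R_1,\phi_2\}. \tag{9}
$$
The bin $\mathcal B=(\mathbf X_1(W,d))_{d\le L}$ is itself an i.i.d. codebook, of rate $R_{1,d}$, and $\mathcal B$, $D$ and $\mathcal C_2$ are mutually independent. The triple $(D,\mathcal C_2,\mathbf Y_2)$ depends on $(W,\mathcal C_1)$ only through $\mathcal B$. So Lemma 1, applied to $\mathcal B$ with $J=D$ and $S=\mathcal C_2$, gives
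$$
\mathsf I(D;\mathbf Y_2|W,\mathcal C_1,\mathcal C_2)=\mathsf I(D;\mathbf Y_2|\mathcal B,\mathcal C_2)=\min\{R_{1,d},\phi_2\}.
$$
Subtracting this from (9) yields the leakage rate
$$
\mathsf I(W;\mathbf Y_2|\mathcal C_1,\mathcal C_2)=\min\{R_1,\phi_2\}-\min\{R_{1,d},\phi_2\}=:\ell\ge0. \tag{10}
$$

### 4) Selection of the Codebooks

The nonnegative random variable
$$
\mathbf 1\{\hat W\ne W\}+\Big[\tfrac1n\imath(W;\mathbf Y_2|\mathcal C_1,\mathcal C_2)-\ell\Big]^+ \tag{11}
$$
tends to zero in probability. It is uniformly bounded, because Bayes' rule gives $\imath(W;\mathbf Y_2|\mathcal C_1,\mathcal C_2)\le\log M$. Its mean $\epsilon_n$ therefore tends to zero.

Fix codebooks for which the conditional mean of (11) is at most $\epsilon_n$. The resulting code has $\Pr\{\hat W\ne W\}\le\epsilon_n$ and $\frac1nI(W;\mathbf Y_2)\le\ell+\epsilon_n$. Hence
$$
\tfrac1nH(W|\mathbf Y_2)\ge R_{1,s}-\ell-\epsilon_n .
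$$

### 5) Codebook Parameters

The inputs are independent, so $I(X_2;Y_t)\le I(X_2;Y_t|X_1)$. By the chain rule, (3) can then be written as
$$
\phi_t=\begin{cases}
\min\{I(X_1;Y_t|X_2),\ I(X_1,X_2;Y_t)-R_2\}, & R_2\le I(X_2;Y_t|X_1),\\
I(X_1;Y_t), & R_2\ge I(X_2;Y_t|X_1).
\end{cases}
$$
Thus (2) is equivalent to $R_1\le\phi_1$ and $R_{1,d}\ge\phi_2$.

Take such rates with $R_{1,s}>0$, since rate zero is trivially achievable. Lower $R_{1,s}$ by an arbitrarily small amount. Then $R_1<\phi_1$, and $\ell=0$ by (10). The codes of Step 4 satisfy (1) at the lowered rate, which proves the theorem. ∎

*Remark 2.* If $R_{1,d}>0$, we may instead keep $R_{1,s}$ and lower $R_{1,d}$ by a small $\delta<\epsilon$. Then $R_1<\phi_1$ and $\ell\le\delta$, so (1) holds at the rate $R_{1,s}$ itself. A limit of rates is therefore needed only when $R_{1,d}=\phi_2=0$. That case includes ordinary channel coding with no eavesdropper, where capacity is also attained as a limit.

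## Appendix C: Proof of Corollary 1

Put $R_{1,s}=R$. Choose the input distribution, $R_2$ and $\delta>0$ so that $R_{1,d}=\phi_2+2\delta$ gives $R_1<\phi_1$. Let $\lambda_D$ and $\Lambda$ be the quantities of Appendix A for the bin $\mathcal B$, with $S=\mathcal C_2$ and $Y=\mathbf Y_2$. As in Hou and Kramer [22], Jensen's inequality and the first part of (5) give
$$
I(W;\mathbf Y_2|\mathcal C_1,\mathcal C_2)\le I(W,\mathcal C_1;\mathbf Y_2|\mathcal C_2)=E\log\frac\Lambda L\le E\log\Big(1+\frac{\lambda_D}L\Big). \tag{12}
$$

Here $\log\lambda_D$ is the left side of (7) with $t=2$. By (4) and (6), outside an event of probability at most $4/n^2$, it is within $O(\log n)$ of
$$
\imath(\mathbf X_1;\mathbf Y_2|\mathbf X_2)+\min\{nR_2,\imath(\mathbf X_2;\mathbf Y_2)\}-\min\{nR_2,\imath(\mathbf X_2;\mathbf Y_2|\mathbf X_1)\}.
$$
These three densities are sums of bounded i.i.d. variables. By Hoeffding's inequality, each deviates from its mean by $n\delta/4$ or more with exponentially small probability. Hence
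$$
\Pr\{\log\lambda_D>n(\phi_2+\delta)\}=O(n^{-2}).
$$

Bayes' rule also gives $\lambda_D\le1/p(\mathbf X_1)\le\mu^{-n}$, where $\mu$ is the least positive value of $p(x_1)$. The right side of (12) is therefore at most $\log(1+2^{-n\delta})+O(1/n)$, which tends to zero. Finally, fix codebooks for which the sum of the error probability and $I(W;\mathbf Y_2)$ is at most its average. ∎
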